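\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\large\bf A Critical Degree for the Kesten--Stigum Bound\\
in the Disassortative Block Model}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider community detection in the sparse symmetric block model with $q$
communities, mean degree $d$ and second eigenvalue $\lambda<0$, and we compare
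the role of the number of edges with that of their bias. We prove that:
(i) the information-theoretic threshold for $d\lambda^2$ is a continuous,
non-increasing function of $|\lambda|$, with explicit two-sided estimates;
(ii) for $q=4$ there is a critical degree $d_*$ such that the Kesten--Stigum
bound is the threshold exactly when $\lambda^{-2}\ge d_*$, as conjectured by
Ricci-Tersenghi, Semerjian and Zdeborov\'a;
(iii) for large $q$ the first moment bound is asymptotically sharp, uniformly in
$\lambda<0$. We also show that $d_*$ is at least its predicted value
$22.269\ldots$; the reverse inequality is not proved.
\end{abstract}

\noindent{\footnotesize{\bf Short Title:} Disassortative Block Model}

{\footnotesize\tableofcontents}

\section{Introduction}

This article is concerned with the phase diagram of the sparse stochastic block
model. Fix $q\ge2$, and give the vertices $u\in[n]=\{1,\dots,n\}$ independent
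labels $\sigma_u$, uniform in $[q]$. Given the labels, form a graph $G$ by
joining each pair $u\ne v$ independently with probability
\begin{equation}\label{sbm}
\frac dn\big(1+\lambda K(\sigma_u,\sigma_v)\big),\qquad
K(a,b)=q\,{\bf 1}_{a=b}-1 .
\end{equation}
The parameter $d>0$ is the mean degree, and $\lambda\in[-\frac1{q-1},1]$
measures how much a single edge says about the labels. We deal with the
{\it disassortative} case $\lambda<0$, where edges avoid the interior of the
communities; the endpoint $\lambda=-\frac1{q-1}$ is planted graph colouring.
The detection problem is to find, from $G$ alone and with no limit on
computation, a labelling which agrees with $\sigma$ better than a blind guess.

Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that detection
is possible, and efficiently so, above the {\it Kesten--Stigum bound}
$d\lambda^2=1$. This is now a theorem for all $q$ \cite{Ma,MNS2,AS}. Whether
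detection is possible below the bound depends on $q$. It never is for $q=2$
\cite{MNS1}, whereas for $q\ge5$ it is for suitable parameters \cite{BMNN,AS}.

The cases in between are the subject of a conjecture of Ricci-Tersenghi,
Semerjian and Zdeborov\'a \cite{RSZ}. As formulated by Mossel, Sly and Sohn
\cite[Conjecture 1.3]{MSS}, it has three parts. The bound should be sharp for
$q=3$ (part I), and for $q=4$, $\lambda>0$ (part II). For $q=4$, $\lambda<0$,
there should be a critical degree, above which the bound is sharp and below
which it can be beaten (part III). Parts I and II were proved for large $d$ in
\cite{MSS}. For all degrees they follow from two recent preprints on
reconstruction on trees \cite{OA3,OA4}, through the tree-to-graph theorem of
\cite{MSS}.

Part III has been known only at its two ends: the bound can be beaten at some
small degrees \cite{AS}, and it is sharp at all sufficiently large ones
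\cite{MSS}. These results allow sharpness to be lost and regained many times
in between. The degree predicted in \cite{RSZ} is
\begin{equation}\label{d0}
d_{\rm RSZ}=\Big(\frac{18+\sqrt{226}}7\Big)^2=22.269\ldots
\end{equation}
It is shown in \cite{MSS} that for $d<d_{\rm RSZ}$ the bound is not sharp for
reconstruction on the Poisson tree. This does not decide the question for the
graph, since reconstruction on the tree is only a necessary condition for
detection.

For $\lambda<0$, Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a \cite{CKPZ}
characterized the threshold by an infinite-dimensional variational problem,
from which its dependence on the parameters is hard to read. The explicit
bounds of Banks, Moore, Neeman and Netrapalli \cite{BMNN} match for large $q$
at the colouring endpoint, and differ elsewhere by a factor of up to $2$.

\medskip
Our purpose is to understand how the density $d$ and the strength $|\lambda|$
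of the observations can be exchanged. We show that, at a fixed value of
$d\lambda^2$, a few strongly biased edges are always more useful than many
weakly biased ones, and we bound the advantage. Hence a curve
$d\lambda^2={\rm const}$ crosses from one phase to the other at most once.
With the large degree result of \cite{MSS}, this proves part III of the
conjecture. We also show that the critical degree is at least $d_{\rm RSZ}$,
but we do not prove that it equals $d_{\rm RSZ}$. The reverse comparison
closes the gap in \cite{BMNN} for all $\lambda<0$.

The technique of trading density against strength, by Poisson integration by
parts and a scalar inequality between the two derivatives, is that of Comets
and Yoshida \cite[Section 7]{CY} for the critical curve of a directed polymer.
Here a pointwise inequality gives only the reverse comparison. The main one
uses the positivity of multi-replica overlaps, which is familiar from
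interpolation in diluted models \cite{FL,PT,AM,CKPZ}. Interpolations between
sparse and Gaussian models were used in \cite{DMS,DAM} to identify limits of
large degree.

\medskip
Section 2 fixes the notation and recalls earlier results, and Section 3 states
ours. In Section 4 we differentiate the free energy and relate it to detection.
Section 5 proves the estimates on the critical curve. Four communities are
treated in Section 6, and many communities in Section 7.

\section{The block model and its Gaussian limit}

\subsection{Preliminaries}

Throughout we write
\[
t=-\lambda,\qquad s=dt^2,\qquad t_q=\frac1{q-1},
\]
so that $t\in(0,t_q]$. The agreement of two labellings is
\[
\agr(\sigma,\tau)=\max_{\pi}\ \frac1n\,\#\{u:\tau_u=\pi(\sigma_u)\}\ \ge\ \frac1q ,
\]
where $\pi$ runs over the permutations of $[q]$. As in \cite{MSS}, we say that
{\it detection is possible} if some estimator $\tau=\tau(G)$ satisfies
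$\limsup_n\E\,\agr(\sigma,\tau)>1/q$. Allowing randomized estimators changes
nothing. Deleting edges at random lowers $d$ and preserves $t$. Hence there is
a threshold $d_c(t)$ such that detection is impossible for $d<d_c(t)$ and
possible for $d>d_c(t)$. The {\it critical curve} is
\[
s_c(t)=t^2d_c(t).
\]
We extend the family to $t=0$ by the Gaussian model, in which one observes
\begin{equation}\label{gauss}
Y_{uv}=\sqrt{s/2n}\;K(\sigma_u,\sigma_v)+W_{uv},\qquad (u,v)\in[n]^2,
\end{equation}
with independent standard normal $W_{uv}$. Its detection threshold in $s$ is
denoted by $s_c(0)$.

Let $\chi(1),\dots,\chi(q)\in\R^{q-1}$ be the vertices of a centred regular
simplex, scaled so that $K(a,b)=\chi(a)\cdot\chi(b)$. Tensors and matrices
carry the Euclidean scalar product and norm. We put
\[
h(x)=(1+x)\ln(1+x)-x,\quad x\ge-1,\qquad
\gamma(x)=\frac{2h(-x)}{x^2},\quad \gamma(0)=1 .
\]
For $|x|\le1$,
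\begin{equation}\label{series}
h(-x)=\sum_{k\ge2}\frac{x^k}{k(k-1)},\qquad
\gamma(x)=2\int_0^1\frac{1-w}{1-wx}\,dw .
\end{equation}
The series converges absolutely and uniformly. The integral formula holds for
all $x\le1$, and shows that $\gamma$ is increasing there, with
$\frac12\le\gamma\le2$ on $[-1,1]$.

\subsection{Earlier results}

Our proofs use parts (a) and (b) below. Part (c) is recalled for comparison.

\begin{theorem}\label{old}
Let $0<t\le t_q$.
\begin{description}
\item[(a)] {\rm\cite{AS}} Detection is possible if $dt^2>1$. Thus $s_c(t)\le1$.
\item[(b)] {\rm\cite[Theorem 1.5]{MSS}} For $q=4$ there is $d_0<\infty$ such
that detection is impossible when $d\ge d_0$ and $dt^2\le1$.
\item[(c)] {\rm\cite[Theorem 1]{BMNN}} We have
\[
\frac{2\ln(q-1)}{(q-1)t^2}\ \le\ d_c(t)\ \le\
\frac{2q\ln q}{h(-(q-1)t)+(q-1)h(t)} .
\]
\end{description}
\end{theorem}

\section{Main results}

\subsection{The critical curve}

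Let
\[
\theta(t)=\gamma\big((q-1)t\big),\qquad 0\le t\le t_q .
\]
This function is continuous, and increases from $\theta(0)=1$ to
$\theta(t_q)=2$.

\begin{theorem}\label{curve}
For all $q\ge2$ and $0\le t_1\le t_2\le t_q$,
\begin{equation}\label{sandwich}
s_c(t_2)\ \le\ s_c(t_1)\ \le\ \frac{\theta(t_2)}{\theta(t_1)}\,s_c(t_2).
\end{equation}
In particular $s_c$ is continuous and non-increasing on $[0,t_q]$, and
\begin{equation}\label{gsandwich}
\frac{s_c(0)}{\theta(t)}\ \le\ s_c(t)\ \le\ s_c(0).
\end{equation}
\end{theorem}

The proof is in Section 5. By (\ref{gsandwich}), the Gaussian model is the
hardest member of the family, and its threshold determines all the others up to
a factor $2$.

\begin{remark}
For $q\ge3$ and $t=(1-e^{-\beta})/(q-1+e^{-\beta})$, the number $d_c(t)$ is also
the condensation threshold of the Potts antiferromagnet at inverse temperature
$\beta$ on the Erd\H os--R\'enyi graph \cite{CKPZ}. Our results therefore
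describe that curve as well.
\end{remark}

\subsection{Four communities}

\begin{theorem}\label{four}
Let $q=4$. There is a number $d_*$ with $d_{\rm RSZ}\le d_*<\infty$ and the
following properties.
\begin{description}
\item[(a)] For $0<t\le\frac13$,
\[
d_c(t)=t^{-2}\ \ \mbox{if }\ t^{-2}\ge d_*,\qquad\quad
d_c(t)<t^{-2}\ \ \mbox{if }\ t^{-2}<d_* .
\]
In particular the planted colouring threshold $d_{\rm col}=d_c(\frac13)$ is less
than $9$.
\item[(b)] If $d\ge d_*$, detection is impossible for every $\lambda<0$ with
$d\lambda^2<1$.
\item[(c)] If $d_{\rm col}<d<d_*$, detection is possible for some $\lambda<0$
with $d\lambda^2<1$.
\end{description}
\end{theorem}

The proof is in Section 6. Statements (b) and (c) are part III of the
conjecture. The restriction $d>d_{\rm col}$ cannot be dropped: Theorem
\ref{curve} gives $d_c(t)\ge d_{\rm col}$ for all $t$, so for $d<d_{\rm col}$
detection is impossible whatever $\lambda<0$ is.

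\begin{remark}
The equality $d_*=d_{\rm RSZ}$ remains open. By Theorem \ref{curve}, it would
suffice to prove $s_c(t)=1$ at the single point $t=d_{\rm RSZ}^{-1/2}$.
\end{remark}

\subsection{Many communities}

\begin{theorem}\label{many}
As $q\to\infty$, uniformly in $0<t\le t_q$,
\[
d_c(t)=(1+o(1))\,\frac{2q\ln q}{(1+\mu)\ln(1+\mu)-\mu},\qquad \mu=-(q-1)t .
\]
\end{theorem}

The proof is in Section 7. The upper bound in Theorem \ref{old}(c) is thus
asymptotically exact, and the lower bound there is too small by the factor
$\theta(t)$. The lower estimate in (\ref{gsandwich}) is also asymptotically
exact, so the function $\theta$ cannot be improved for large $q$.

\section{Free energy and replica overlaps}

\subsection{Integration by parts}

We shall mix several kinds of data, independent given $\sigma$. Consider a
finite family of indices $y$, each with an intensity $\nu_y\ge0$ and a function
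$\varphi_y:[q]^n\to[-1,\infty)$. We observe Poisson variables $N_y$ with means
$\nu_y(1+\varphi_y(\sigma))$, and the matrix (\ref{gauss}) with some parameter
$s_0\ge0$. Let $\P$ be the law of the data. Let $\Q$ be the law under which the
$N_y$ have means $\nu_y$ and $Y=W$. Put
\[
L=\frac{d\P}{d\Q}=q^{-n}\sum_{\sigma}L_0(\sigma,Y)
\prod_y e^{-\nu_y\varphi_y(\sigma)}\big(1+\varphi_y(\sigma)\big)^{N_y},
\qquad D=\E_\Q[L\ln L],
\]
where $L_0(\sigma,Y)$ is the Gaussian likelihood ratio. We write $\la\cdot\ra$
for the posterior average given all the data, and
\[
R=\la K(\sigma_u,\sigma_v)\ra\in[-1,q-1],
\]
where $u,v$ are independent and uniform in $[n]$. The symbol $\E$ averages over
the planted model, and also over $u$ and $v$.

\begin{lemma}\label{ibp}
The function $D$ is continuous in the parameters. Where they are positive, it
has the continuous partial derivatives
\[
\frac{\partial D}{\partial\nu_y}=\E\,h(\la\varphi_y\ra),\qquad
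\frac{\partial D}{\partial s_0}=\frac n4\,\E R^2 .
\]
\end{lemma}

\begin{proof}
Locally uniformly in the parameters, $L$ grows at most exponentially in the
data. This gives the continuity, and justifies differentiating under the
expectation. If $N$ is Poisson with mean $\nu$, then
\[
\frac{d}{d\nu}\,\E f(\nu,N)=\E\big[f(\nu,N+1)-f(\nu,N)+\partial_\nu f(\nu,N)\big].
\]
Let $x=\la\varphi_y\ra$. Raising $N_y$ by one multiplies $L$ by $1+x$, and
$\partial L/\partial\nu_y=-Lx$. Therefore
\[
\frac{\partial D}{\partial\nu_y}
=\E_\Q\Big[L(1+x)\ln\big(L(1+x)\big)-L\ln L-(1+\ln L)Lx\Big]
=\E_\Q[L\,h(x)].
\]
Data with $L=0$ contribute nothing to any of these terms.

The second formula is the I--MMSE identity \cite{GSV}, applied conditionally
on the counts. For an observation $\sqrt{s_0}\,Z+W$, it says that the relative
entropy with respect to $W$ has derivative $\frac12\E\|\la Z\ra\|^2$. Here
$Z_{uv}=K(\sigma_u,\sigma_v)/\sqrt{2n}$.
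\end{proof}

For $t>0$ let $\cM(s,t)$ be the Poisson version of the block model, given by
\[
y=(u,v)\in[n]^2,\qquad \nu_y=\frac{s}{2nt^2},\qquad
\varphi_y=-tK(\sigma_u,\sigma_v).
\]
Let $\cM(s,0)$ be the Gaussian model. The {\it free energy} $F_n(s,t)$ is the
value of $D/n$ for $\cM(s,t)$. Put
\begin{equation}\label{gt}
g_t(r)=\tfrac12r^2\gamma(tr)=\sum_{k\ge2}\frac{t^{k-2}r^k}{k(k-1)},
\qquad -1\le r\le q-1 .
\end{equation}
The series is valid because $|tr|\le1$. By Lemma \ref{ibp}, whenever
$\cM(s,t)$ is part of the data,
\begin{equation}\label{ds}
\frac1n\frac{\partial D}{\partial s}=\frac12\,\E\,g_t(R),\qquad 0\le t\le t_q .
\end{equation}

Let $\sigma^1,\sigma^2,\dots$ be replicas, that is, independent samples from the
posterior. Their overlap of order $k$ is the tensor
\[
Q_k=\frac1n\sum_{u}\chi(\sigma^1_u)\otimes\cdots\otimes\chi(\sigma^k_u).
\]
Since $R^k=\big\la\prod_{l\le k}\chi(\sigma_u^l)\cdot\chi(\sigma_v^l)\big\ra$,
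averaging over $u$ and $v$ gives
\begin{equation}\label{pos}
\E R^k=\E\big\la\|Q_k\|^2\big\ra\ \ge\ 0\qquad\mbox{for all }k\ge1 .
\end{equation}

\subsection{Detection and the free energy}

For $q\ge3$ and $0<t<t_q$, a form of the next lemma is contained in
\cite{CKPZ}. We give a direct proof which covers the endpoints.

\begin{lemma}\label{thr}
For $0\le t\le t_q$, we have
$s_c(t)=\inf\{s>0:\limsup_nF_n(s,t)>0\}$.
\end{lemma}

\begin{proof}
Let $\rho_n(s)$ be the value of $\E R^2$ in $\cM(s,t)$.

{\it Step 1: free energy and overlap.}
One can lower $s$ by thinning the counts or by adding noise, and $R$ is a
conditional expectation. So $\rho_n$ is non-decreasing, by Jensen's inequality.
As $r^2/4\le g_t(r)\le r^2$ and $F_n(0,t)=0$, formula (\ref{ds}) gives
\[
\tfrac18(s'-s)\,\rho_n(s)\ \le\ F_n(s',t)\ \le\ \tfrac12s'\rho_n(s'),
\qquad s<s'.
\]
The infimum in the lemma therefore equals
$\inf\{s:\limsup_n\rho_n(s)>0\}$.

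{\it Step 2: overlap and detection in $\cM(s,t)$.}
For two labellings let $A=\frac1n\sum_u\chi(\sigma_u)\chi(\tau_u)^T$. Let
$O_\pi$ be the orthogonal matrix with $O_\pi\chi(a)=\chi(\pi(a))$. Then
\[
\agr(\sigma,\tau)-\frac1q=\frac1q\max_\pi\ {\rm tr}(O_\pi A).
\]
The matrices $O_\pi$ sum to zero and span all $(q-1)\times(q-1)$ matrices. So
the right side is positive for $A\ne0$. By homogeneity it lies between two
positive multiples of $\|A\|$, which depend only on $q$. For any estimator $\tau$,
\[
\E\|A\|^2=\E\big[K(\sigma_u,\sigma_v)K(\tau_u,\tau_v)\big]
=\E\big[R\,K(\tau_u,\tau_v)\big]\le(q-1)\sqrt{\rho_n(s)} ,
\]
and $\E\|A\|^2=\rho_n(s)$ when $\tau$ is a sample from the posterior. Since $A$
is bounded, detection is possible in $\cM(s,t)$ if and only if
$\limsup_n\rho_n(s)>0$. This finishes the case $t=0$.

{\it Step 3: back to the graph.}
Let $t>0$. In $\cM(s,t)$ the loops and the orientations carry no information.
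What remains is, for each $u<v$, a Poisson count whose mean $p$ is
(\ref{sbm}). Let $P_1$ be the joint law of $\sigma$ and these counts. Let $P_2$
be the joint law of $\sigma$ and $G$, after each edge of $G$ has been doubled
independently with probability $1/n$.

Condition on $\sigma$, and consider one pair. If $p=0$ the two laws of its count
coincide. Otherwise $p$ is of order $1/n$. Both laws then give the value
$k\in\{0,1,2\}$ a probability of order $n^{-k}$, and these probabilities differ
by $O(n^{-2})$. Values $k\ge3$ have probability $O(n^{-3})$. Hence
\[
\sum_{k\le2}\frac{P_i(k)^2}{P_j(k)}\le1+O(n^{-2}),\qquad\{i,j\}=\{1,2\}.
\]
Multiplying over pairs and using the Cauchy--Schwarz inequality, we get
$P_i(E)\le C\sqrt{P_j(E)}+O(1/n)$ for every event $E$. Now detection is
impossible exactly when $\agr(\sigma,\tau)\to1/q$ in probability for all
estimators. This holds under $P_1$ if and only if it holds under $P_2$, and the
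doubling adds no information to $G$.
\end{proof}

\section{Estimates of the critical curve}

\subsection{Two comparisons at finite size}

\begin{proposition}\label{compare}
For all $n\ge1$, $s>0$ and $0\le t_1<t_2\le t_q$,
\begin{align}
F_n(s,t_1)&\le F_n(s,t_2),\label{c1}\\
F_n\big(s/\theta(t_2),t_2\big)&\le F_n\big(s/\theta(t_1),t_1\big).\label{c2}
\end{align}
\end{proposition}

\begin{proof}
Fix $s_1,s_2>0$. For $w\in[0,1]$, observe both $\cM((1-w)s_1,t_1)$ and
$\cM(ws_2,t_2)$, and let $\Phi(w)$ be the resulting value of $D/n$. Then $\Phi$
is continuous, $\Phi(0)=F_n(s_1,t_1)$ and $\Phi(1)=F_n(s_2,t_2)$. By (\ref{ds}),
\begin{equation}\label{Phi}
\Phi'(w)=\tfrac12\,\E\big[s_2\,g_{t_2}(R)-s_1\,g_{t_1}(R)\big],\qquad0<w<1 .
\end{equation}

Take $s_1=s_2=s$. The terms $k=2$ of (\ref{gt}) cancel, and (\ref{pos}) gives
\[
\Phi'(w)=\frac s2\sum_{k\ge3}\frac{t_2^{k-2}-t_1^{k-2}}{k(k-1)}\;\E R^k\ \ge\ 0 .
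\]
This proves (\ref{c1}).

Next take $s_i=s/\theta(t_i)$. To get $\Phi'\le0$, and so (\ref{c2}), it is
enough to check that
\begin{equation}\label{pointwise}
\frac{\gamma(t_2r)}{\gamma(t_1r)}\le\frac{\theta(t_2)}{\theta(t_1)},
\qquad-1\le r\le q-1 .
\end{equation}
For $r\le0$, the left side is at most $1$ and the right side at least $1$,
because $\gamma$ is increasing. For $r>0$, note that the Taylor coefficients of
$\gamma$ are positive, so that $x\mapsto\ln\gamma(e^x)$ is convex. Hence the
left side of (\ref{pointwise}) is non-decreasing in $r>0$; when $t_1=0$ this is
just the monotonicity of $\gamma$. At $r=q-1$ there is equality.
\end{proof}

\subsection{Proof of Theorem \ref{curve}}

By Lemma \ref{thr}, inequality (\ref{c1}) gives $s_c(t_2)\le s_c(t_1)$, and
(\ref{c2}) gives $\theta(t_1)s_c(t_1)\le\theta(t_2)s_c(t_2)$. This is
(\ref{sandwich}), and (\ref{gsandwich}) is the case $t_1=0$. The values of $s_c$
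are finite by Theorem \ref{old}(a) and (\ref{gsandwich}). Continuity of $s_c$
then follows from that of $\theta$. \hfill$\Box$

\section{Four communities, proof of Theorem \ref{four}}

Theorem \ref{curve} will produce the critical degree. Most of this section goes
into the estimate $d_*\ge d_{\rm RSZ}$, which we obtain by bounding the free
energy from below on the Kesten--Stigum line.

\subsection{A lower bound on the free energy}

The next lemma is the interpolation bound of \cite{FL,PT}, in the planted form
that appears in \cite{CKPZ}. Let $\varpi$ be a centred, finitely supported
probability measure on $\R^{q-1}$. Assume that $t|m\cdot\chi(a)|\le1$ and
$t|m\cdot m'|\le1$ for all $a$ and all $m,m'$ in its support. Write
$M_k=\int m^{\otimes k}\varpi(dm)$. Let $(m_i)$ be a Poisson process whose
intensity is $d$ times $\varpi$, and put
\[
X=\frac1q\sum_{a\in[q]}\prod_i\big(1-t\,m_i\cdot\chi(a)\big)-1 .
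\]

\begin{lemma}\label{bethe}
For $0<t\le t_q$, $s=dt^2$ and all $n$,
\begin{equation}\label{B}
F_n(s,t)\ \ge\ \E\,h(X)-\frac d2\sum_{k\ge2}\frac{t^k\|M_k\|^2}{k(k-1)} .
\end{equation}
\end{lemma}

\begin{proof}
For $w\in[0,1]$, observe $\cM(ws,t)$ together with counts indexed by
$y=(u,m)$, where
\[
\nu_y=(1-w)\,d\,\varpi(\{m\}),\qquad\varphi_y=-t\,m\cdot\chi(\sigma_u).
\]
Let $\Phi(w)=D/n$, so that $\Phi(1)=F_n(s,t)$. At $w=0$ the vertices are
independent. Since $\varpi$ is centred, the likelihood ratio of one vertex has,
under $\Q$, the law of $1+X$, and $\E X=0$. Thus $\Phi(0)=\E\,h(X)$.

For $m$ drawn from $\varpi$, we have
$\E\big(m\cdot\la\chi(\sigma_u)\ra\big)^k=\E\la Q_k\cdot M_k\ra$. By Lemma
\ref{ibp}, (\ref{series}) and (\ref{pos}),
\[
\Phi'(w)=\frac d2\sum_{k\ge2}\frac{t^k}{k(k-1)}\;
\E\big\la\|Q_k\|^2-2\,Q_k\cdot M_k\big\ra .
\]
It remains to use $\|Q_k\|^2-2Q_k\cdot M_k\ge-\|M_k\|^2$ and to integrate.
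\end{proof}

\subsection{Expansion on the Kesten--Stigum line}

\begin{proposition}\label{below}
Let $q=4$. If $d_{\rm RSZ}^{-1/2}<t\le\frac13$, then $s_c(t)<1$.
\end{proposition}

The coefficient that we find in (\ref{coef}) vanishes at the same point as the
one computed in \cite{RSZ,MSS} from the recursion on the tree.

\begin{proof}
Take $d=t^{-2}$, that is $s=1$. For $\chi(1),\dots,\chi(4)$ we use the four
vectors of $\{\pm1\}^3$ whose coordinates have product $1$.

{\it Step 1: the trial measure.} Put
\[
b=\frac3{1+t},\qquad c=\frac1{1-t^2}.
\]
Let $V,\xi_1,\xi_2,\xi_3$ be independent. The variable $V$ equals $c$ with
probability $1/c$ and $0$ otherwise. Each $\xi_i$ equals $\pm\sqrt3$ with
probability $\frac16$ each, and $0$ otherwise. Let
$U=\sqrt V(\xi_1,\xi_2,\xi_3)$. For small $\varepsilon>0$, tilt the law of $U$
by the density $1+\varepsilon\,bc^{-2}U_1U_2U_3$, and let $\varpi$ be the law of
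$\varepsilon U$ under the tilted measure. It is admissible in Lemma \ref{bethe}.

Write $z=\varepsilon^2$. The tilt affects only moments of odd order, and
$\E V=1$, $\E V^2=c$, $\E V^3=c^2$. Hence $M_1=0$ and $M_2=zI$. Up to the order
of the indices, the non-zero entries of $M_3$ and $M_4$ are
\[
(M_3)_{123}=bz^2,\qquad(M_4)_{iiii}=3cz^2,\qquad(M_4)_{iijj}=cz^2\quad(i\ne j).
\]
Also $\|M_5\|=O(z^3)$, and $\|M_k\|\le(C\varepsilon)^k$ for all $k$. Thus
$\|M_2\|^2=3z^2$, $\|M_3\|^2=6b^2z^4$ and $\|M_4\|^2=45c^2z^4$, so that
\begin{equation}\label{edge}
\frac d2\sum_{k\ge2}\frac{t^k\|M_k\|^2}{k(k-1)}
=\frac34z^2+\Big(\frac12tb^2+\frac{15}8t^2c^2\Big)z^4+O(z^6).
\end{equation}

{\it Step 2: the moments of $X$.} Let $\chi^1,\chi^2,\dots$ be independent and
uniform on the four vectors. They are centred and have identity covariance. The
exponential formula for Poisson processes gives
\[
\E(1+X)^k=\E\exp\Big(\sum_{S\subset[k],\,|S|\ge2}J_S\Big),\qquad
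J_S=(-t)^{|S|-2}\,M_{|S|}\cdot\bigotimes_{l\in S}\chi^l .
\]
Expand the exponential into monomials $\prod_SJ_S^{\,n_S}/n_S!$. By
inclusion--exclusion, $\E X^k$ is the sum of the expectations of those monomials
in which every index of $[k]$ occurs. A monomial in which some index occurs
exactly once has mean zero. For $|S|=2,3,4,5$, the factor $J_S$ is respectively
$O(z)$, $O(z^2)$, $O(z^2)$, $O(z^3)$, and so always $O(z^{|S|/2})$. Monomials
with at least five factors contribute $O(z^5)$ in total. It follows that
$\E X^5=O(z^5)$.

For $k=2$, the variable $\chi^1\cdot\chi^2$ equals $3$ with probability
$\frac14$ and $-1$ otherwise. Its moments of order $2,3,4$ are $3,6,21$, whence
\[
\E X^2=\tfrac32z^2+z^3+\tfrac78z^4+O(z^5).
\]
For $k=3$ and $k=4$, the table lists all monomials of non-zero mean that are not
$O(z^5)$. For $k=4$, these are the ones with no set of size $3$ in which each
index occurs exactly twice.
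\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
k&\mbox{monomial}&\mbox{relabellings}&\mbox{mean of each}\\ \hline
3&J_{12}J_{13}J_{23}&1&3z^3\\
&J_{12}^2J_{13}J_{23}/2&3&3z^4\\
&J_{12}^2J_{13}^2/4&3&\frac94z^4\\
&J_{123}J_{12}J_{13}&3&-6tb\,z^4\\
&J_{123}^2/2&1&3t^2b^2z^4\\ \hline
4&J_{12}J_{23}J_{34}J_{14}&3&3z^4\\
&J_{12}^2J_{34}^2/4&3&\frac94z^4\\
&J_{1234}J_{12}J_{34}&3&15t^2c\,z^4\\
&J_{1234}^2/2&1&\frac{45}2t^4c^2z^4
\end{array}
\]
Each mean is found by contracting the indices that occur twice, using
$\E[\chi\chi^T]=I$. In the second row one is left with
$\E(\chi^1\cdot\chi^2)^3=6$, and in the fourth with
$M_3\cdot(\chi^1)^{\otimes3}=6bz^2$. In the eighth one is left with
$\sum_{i,j}(M_4)_{iijj}=15cz^2$. Adding up,
\begin{align*}
\E X^3&=3z^3+\big(\tfrac{63}4-18tb+3t^2b^2\big)z^4+O(z^5),\\
\E X^4&=\big(\tfrac{63}4+45t^2c+\tfrac{45}2t^4c^2\big)z^4+O(z^5).
\end{align*}

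{\it Step 3: the sign.} The sixth derivative of $h$ is positive, so
\[
h(x)\ge\frac{x^2}2-\frac{x^3}6+\frac{x^4}{12}-\frac{x^5}{20},\qquad x\ge-1 .
\]
The terms in $z^3$ cancel, and we get
\[
\E\,h(X)\ge\frac34z^2+\Big(-\frac78+3tb-\frac12t^2b^2+\frac{15}4t^2c
+\frac{15}8t^4c^2\Big)z^4+O(z^5).
\]
We subtract (\ref{edge}) and insert the values of $b$ and $c$. Lemma \ref{bethe}
gives $F_n(1,t)\ge\kappa z^4+O(z^5)$, uniformly in $n$, with
\begin{equation}\label{coef}
\kappa=-\frac78+\frac{9t}{2(1+t)}+\frac{15t^2}{8(1-t^2)}
=\frac{36t-14t^2-7}{8(1-t^2)} .
\end{equation}
The roots of the numerator are $(18\pm\sqrt{226})/14$. The smaller one is
$d_{\rm RSZ}^{-1/2}$ and the larger one exceeds $1$, so $\kappa>0$ in our range.
Taking $z$ small shows that $\inf_nF_n(1,t)>0$. By (\ref{ds}), $F_n$ is Lipschitz
in $s$ uniformly in $n$. Hence $\inf_nF_n(s,t)>0$ for some $s<1$, and Lemma
\ref{thr} applies.
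\end{proof}

\subsection{End of the proof}

By Theorem \ref{old}(a), $s_c\le1$ on $(0,\frac13]$. Theorem \ref{old}(b),
applied with $d=t^{-2}$, shows that $s_c(t)=1$ for small $t>0$. By Theorem
\ref{curve}, $s_c$ is continuous and non-increasing. Therefore
\[
\{t\in(0,\tfrac13]:s_c(t)=1\}=(0,t_*]
\]
for some $t_*>0$, and $t_*\le d_{\rm RSZ}^{-1/2}$ by Proposition \ref{below}.
Setting $d_*=t_*^{-2}$ gives (a), and $d_{\rm RSZ}\le d_*<\infty$.

If $d\ge d_*$ and $dt^2<1$, then $t<t_*$, and so $dt^2<1=s_c(t)$. This is (b).

For (c), if $d_{\rm col}<d<9$ we take $t=\frac13$. If $9\le d<d_*$, then
$t=d^{-1/2}$ lies in $(t_*,\frac13]$, so $s_c(t)<1=dt^2$. By continuity,
$s_c(t')<d\,t'^2<1$ for $t'$ slightly smaller than $t$. \hfill$\Box$

\section{Many communities, proof of Theorem \ref{many}}

\subsection{Reduction to the Gaussian model}

The upper bound is the entropy bound of \cite{BMNN}. If $I$ denotes the mutual
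information between $\sigma$ and the data of $\cM(s,t)$, then $I\le n\ln q$ and
\[
F_n(s,t)=\frac d2\,\E\,h\big(-tK(\sigma_u,\sigma_v)\big)-\frac In
\ \ge\ \frac d{2q}\,h(\mu)-\ln q .
\]
Hence $d_c(t)\le2q\ln q/h(\mu)$, by Lemma \ref{thr}. In the other direction,
(\ref{gsandwich}) reads
\[
d_c(t)\ge\frac{(q-1)^2\,s_c(0)}{2h(\mu)} .
\]
So it suffices to show that $s_c(0)\ge(4-o(1))(\ln q)/q$. By Lemma \ref{thr},
this follows from the next proposition.

\begin{proposition}\label{gaussprop}
Let $0<c<1$ and $s=4c(\ln q)/q$. If $q$ is large enough, depending on $c$, then
$F_n(s,0)\to0$ as $n\to\infty$.
\end{proposition}

Conditional second moment bounds for this Gaussian model are due to Banks,
Moore, Vershynin, Verzelen and Xu \cite{BMVVX}. We use their idea of
conditioning on the noise, and give a short proof of the statement we need.

\subsection{The moment estimate}

\begin{proof}[Proof of Proposition \ref{gaussprop}]
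Let $\zeta=\sqrt{s/2n}$ and $K^\tau=(K(\tau_u,\tau_v))_{u,v}$. In the planted
model $nF_n(s,0)=\E\ln L\ge0$, where
\[
L=q^{-n}\sum_\tau\exp\Big(\zeta\,W\cdot K^\tau+\zeta^2K^\sigma\cdot K^\tau
-\tfrac12\zeta^2\|K^\tau\|^2\Big).
\]
Let $V_a=\sigma^{-1}(a)$. Call $\sigma$ balanced if
$\big||V_a|-n/q\big|\le n^{2/3}$ for all $a$. Let $\cG$ be the event that $\sigma$
is balanced and that each block $(W_{uv})_{u,v\in V_a}$ has operator norm at
most $3\sqrt{n/q}$. Its probability tends to $1$. The matrix $K^\tau$ is positive
semidefinite with trace $(q-1)n$, so
$\ln^+L\le C(n+\sqrt n\,\|W\|_{\rm op})$, which is $O(n)$ in $L^2$. Hence
\begin{equation}\label{bad}
\E[\ln^+L;\cG^c]=o(n).
\end{equation}

For a labelling $\tau$, put $C_{ab}=V_a\cap\tau^{-1}(b)$ and
$\alpha_{ab}=q|C_{ab}|/n$. Call $(a,b)$ {\it large} if $\alpha_{ab}\ge\frac14$.
Let $B$ be the union of the squares $C_{ab}\times C_{ab}$ over the large pairs.
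On $B$ we have $K^\tau=q-1$. On $\cG$, therefore,
\[
\zeta\sum_{(u,v)\in B}W_{uv}K^\tau_{uv}\le
3n\sqrt{s/2q}\ \sum_{\rm large}\alpha_{ab}.
\]
Let $\widetilde L$ be obtained from $L$ by replacing, for each $\tau$, the left
side by the right side. Then $L\le\widetilde L$ on $\cG$.

Fix a balanced $\sigma$, and average $\widetilde L$ over $W$. This cancels the
part of $\frac12\zeta^2\|K^\tau\|^2$ that lies outside $B$, and leaves
\[
\tfrac12\zeta^2(q-1)^2|B|=\frac{sn}4\Big(1-\frac1q\Big)^2
\sum_{\rm large}\alpha_{ab}^2 .
\]
If $\Pi$ is the orthogonal projection of $\R^q$ onto the vectors of sum zero,
then
\[
\zeta^2K^\sigma\cdot K^\tau=\frac{sn}2\,\|\Pi\alpha\Pi\|^2
\le\frac{sn}2\sum_{a,b}\Big(\alpha_{ab}-\frac1q\Big)^2 .
\]
By the multinomial entropy bound and $\sum_{a,b}(q\alpha_{ab}-1)=0$, the
proportion of labellings $\tau$ with a given matrix $\alpha$ is at most
\[
\exp\Big(-\frac n{q^2}\sum_{a,b}h(q\alpha_{ab}-1)+o(n)\Big).
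\]
There are polynomially many such matrices. Hence, uniformly in balanced
$\sigma$,
\begin{equation}\label{laplace}
\ln\E_W\widetilde L\le o(n)+n\max_\alpha\sum_{a,b}f(\alpha_{ab}),
\end{equation}
where
\[
f(x)=\frac s2\Big(x-\frac1q\Big)^2-\frac{h(qx-1)}{q^2}
+{\bf 1}_{x\ge1/4}\Big(3x\sqrt{s/2q}-\frac s4\Big(1-\frac1q\Big)^2x^2\Big).
\]
For large $n$, all entries of $\alpha$ lie in $[0,1+1/q]$. We claim that $f\le0$
on this interval when $q$ is large.

Let $x<\frac14$ and $y=qx-1$. Then $q^2f(x)=\frac s2y^2-h(y)$. The ratio
$h(y)/y^2$ is decreasing, and its value at $y=q/4-1$ is $(4+o(1))(\ln q)/q$.
This exceeds $s/2=2c(\ln q)/q$, so $f(x)\le0$.

Let $\frac14\le x\le1+\frac1q$. Then $h(qx-1)\ge qx(\ln(q/4)-1)$, and so
\[
f(x)\le\frac xq\Big[c\Big(1+\frac2q\Big)\Big(1+\frac1q\Big)\ln q
+3\sqrt{2\ln q}-\ln\frac q4+1\Big].
\]
This is negative for large $q$, because $c<1$. The claim is proved.

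By (\ref{laplace}) and Jensen's inequality,
\[
\E[\ln^+L;\cG]\le\E\big[\ln(1+\E_W\widetilde L);\ \sigma\mbox{ balanced}\big]=o(n).
\]
Together with (\ref{bad}), this proves the proposition, and with it Theorem
\ref{many}.
\end{proof}

\end{document}
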